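\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\def\leq{\leqslant}
\def\geq{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\Sd}{\mathcal S_d}
\newcommand{\one}{\mathbf 1}
\newcommand{\HUR}{\mathrm{HUR}}

\begin{document}

\title[Factorization semigroups: short proofs]
{Short proofs of Kulikov's theorems on irreducible components of
Hurwitz space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short self-contained proofs of two theorems of Kulikov. The
first says that the factorization semigroup of the unity in a finite
group $G$ is finitely presented. The proof shows that generators of
length at most $|G|$ and relations of length at most $2|G|$ suffice.
The second says that the Hurwitz space of degree $d$ coverings of
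$\mathbb P^1$ with Galois group $\mathcal S_d$ and fixed ramification
type is irreducible if at least $3(d-1)$ local monodromies are
transpositions. The proof is an exchange argument for spanning trees,
and it lowers the bound to $2(d-1)$.
\end{abstract}

\maketitle

\section*{Introduction}

A covering of the projective line is encoded by the sequence of its
local monodromies, and moving the branch points changes this sequence
by Hurwitz moves. Thus a Hurwitz space is irreducible if all sequences
of the given type can be brought to a common form. For the symmetric
group $\Sd$ this was done by Clebsch and Hurwitz (\cite{Cl},
\cite{H}) when all local monodromies are transpositions. Later work
allowed one or two exceptions (see \cite{W}, \cite{Ka}, and the
references in \cite{K-K}).

Kulikov \cite{Ku} studied the semigroup formed by the classes of such
sequences and obtained two general results. The {\it finite
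presentation theorem} (\cite[Theorem 1.1]{Ku}) concerns factorizations
of the unity in any finite group. The {\it stabilization theorem}
(\cite[Theorem 2.3]{Ku}) gives a normal form for every sequence which
generates $\Sd$ and contains at least $3(d-1)$ transpositions,
whatever its other terms are. The irreducibility criterion of
\cite[Theorems 3.1 and 3.3]{Ku} is its geometric form. In this article
both theorems are proved directly from the definitions, in stronger
forms.

Section 1 deals with finite presentation. The proof in \cite{Ku} uses
induction on the order of the group, six families of relations, and a
chain condition in $\mathbb Z_{\geq 0}^m$. The shortest known route is
to check commutativity and finite generation, and then to quote
R\'edei's theorem \cite{R} or deduce it from Dickson's lemma; see
Seguin \cite[Section 2]{S} for a closely related semigroup. We use no
chain condition. A long word has a subword with product $\one$ near
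each of its two ends, and one Hurwitz move cannot touch both. This
observation gives an explicit presentation.

Section 2 deals with stabilization. The proof in \cite{Ku} first
classifies the factorizations of cycles and of the unity into
transpositions. It then runs two procedures which make certain graphs
connected, and ends with an induction on the number of the remaining
factors. Here the classifications and both procedures are replaced by
the classical sorting of transpositions (Lemma \ref{sort}) and a single
exchange lemma (Lemma \ref{exch}), modelled on the Steinitz exchange
for spanning trees. The Clebsch -- Hurwitz Theorem is not assumed; it
comes out as a special case. The last step, conjugating a factor by
carrying transpositions around it, is taken from \cite{Ku}, but we
carry them one at a time. As a result $2(d-1)$ transpositions are
enough. Kanev \cite{Ka} has the same bound for one special fibre over a
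curve of positive genus. We do not know of an earlier proof of it for
arbitrarily many special fibres, and we do not claim that it is
optimal.

In section 3 the results are translated into statements on Hurwitz
spaces.

\section{Semigroups over finite groups}

\subsection{Factorization semigroups}
Let $G$ be a group and let $O\subset G\setminus\{\one\}$ be a union of
conjugacy classes. Write $a^b=b^{-1}ab$. The {\it factorization
semigroup} $S_O$ consists of the words in the letters $x_g$, $g\in O$,
considered up to the {\it Hurwitz moves}
\begin{equation}\label{move}
x_a\cdot x_b=x_b\cdot x_{a^b}.
\end{equation}
We include the empty word. The moves preserve the following data of a
word $s=x_{g_1}\cdots x_{g_n}$: the {\it length} $ln(s)=n$, the {\it
product} $\alpha(s)=g_1\cdots g_n$, the subgroup $G_s=\langle
g_1,\dots,g_n\rangle$, and the {\it type}, that is, the number of
letters in each conjugacy class. Put
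$S_{O,\one}=\{s\in S_O\mid\alpha(s)=\one\}$.

Conjugation of all letters by $g\in G$ is an automorphism $s\mapsto
s^g$ of $S_O$. Repeated use of (\ref{move}) gives
\begin{equation}\label{pass}
u\cdot v=v\cdot u^{\alpha(v)}\qquad\text{for all } u,v\in S_O.
\end{equation}
The next lemma is well known (compare \cite[Appendix]{F-V}, the Main
Lemma of \cite{Ka}, and \cite[Lemma 1.1]{Ku}).

\begin{lem}\label{central}
Every $z\in S_{O,\one}$ is central in $S_O$, and $u\cdot z=u\cdot z^g$
for all $u\in S_O$ and $g\in G_u$.
\end{lem}

\begin{proof}
Centrality is (\ref{pass}) with $v=z$. If $x_g$ is a letter of $u$,
then $x_g\cdot z=z\cdot x_g=x_g\cdot z^g$. As $z$ and $z^g$ are
central, this gives $u\cdot z=u\cdot z^g$. Finally, the elements $g$
for which the last equality holds for all $z\in S_{O,\one}$ form a
subgroup.
\end{proof}

\subsection{A finite presentation of $S_{O,\one}$}

\begin{thm}\label{pres}
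Let $G$ have finite order $N$. Then $S_{O,\one}$ is generated by the
finite set $A$ of its non-empty elements of length at most $N$. The
equalities between products of elements of $A$ of total length at most
$2N$ are defining relations. In particular, $S_{O,\one}$ is finitely
presented.
\end{thm}

\begin{proof}
Let $P$ be the semigroup with unit given by these generators and
relations. It is graded by total length, and it is commutative, since
the relations include $a\cdot b=b\cdot a$ for $a,b\in A$. We must show
that the natural map $\varphi:P\to S_{O,\one}$ is bijective.

Call a non-empty block $z$ of consecutive letters of a word $w$ a {\it
loop} if $\alpha(z)=\one$, and write $w\setminus z$ for the word left
when $z$ is erased. By Lemma \ref{central}, $w=z\cdot(w\setminus z)$
in $S_O$. Any $N$ consecutive letters contain a loop, since two of
their $N+1$ initial products (the empty one included) coincide. Hence
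$\varphi$ is surjective.

We prove injectivity by induction on the length $n$. For $n\leq 2N$ it
holds by the definition of $P$. Let $n>2N$, and denote by $[v]$ the
unique preimage of an element $v\in S_{O,\one}$ of length less than
$n$. Let $w$ be a word of length $n$ with product $\one$. Call its
first $N$ letters and its last $N$ letters the two {\it ends} of $w$.
Loops $z$ and $z'$ lying in opposite ends are disjoint, so
$$[z]\cdot[w\setminus z]=[z]\cdot[z']\cdot[w\setminus z\setminus z']
=[z']\cdot[w\setminus z'].$$
Both ends contain loops. Therefore $\psi(w)=[z]\cdot[w\setminus z]\in
P$ is the same for all loops $z$ lying in either end.

A Hurwitz move changes two adjacent letters. Since $n>2N$, it misses
one of the ends. For a loop $z$ in that end, it keeps $z$ and changes
$w\setminus z$ by a Hurwitz move. Thus $\psi(w)$ depends only on the
element of $S_{O,\one}$ represented by $w$. Now let $p=a_1\cdots
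a_r\in P$, $a_i\in A$, have length $n$. Represent $\varphi(p)$ by
writing words for $a_1,\dots,a_r$ in a row. The first of them is a
loop in the left end, so $\psi(\varphi(p))=[a_1]\cdot[a_2\cdots
a_r]=p$. Hence $\varphi$ is injective in length $n$.
\end{proof}

\begin{rem}
The bounds $N$ and $2N$ cannot be lowered in general. Let $G=\langle
g\rangle$ have order $N\geq3$ and let $O=\{g,g^{-1}\}$. The
indecomposable elements of $S_{O,\one}$ are $a=x_g^N$,
$b=x_{g^{-1}}^N$, and $c=x_g\cdot x_{g^{-1}}$. Apart from
commutativity, the shortest relation between them is $a\cdot b=c^N$.
For abelian $G$ the algebra $\mathbb C[S_{O,\one}]$ is a ring of
invariants of the dual group, and in that case the two bounds are the
known ones of Noether and Derksen (\cite{De}, see also \cite{Do}).
\end{rem}

\begin{rem}
The definition in \cite{Ku} also allows a letter $x_{\one}$, which is
absorbed by the other letters. This adds one generator and finitely
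many relations to the presentation.
\end{rem}

\section{Factorizations in symmetric groups}

\subsection{Notation}
Let $G=\Sd$, $d\geq2$, act on $I_d=\{1,\dots,d\}$ from the right, and
let $T_d$ be the set of transpositions. Put
$\Sigma_d=S_{\Sd\setminus\{\one\}}\supset S_{T_d}$. We say that $s$
{\it generates} $\Sd$ if $G_s=\Sd$. A {\it square} is an element
$x_t^2$ with $t\in T_d$. Squares are central by Lemma \ref{central}.
The {\it Hurwitz element}
$$h_{d,g}=x_{(1,2)}^{2g+2}\cdot x_{(2,3)}^2\cdots x_{(d-1,d)}^2,
\qquad g\geq0,$$
is a product of $g+d-1$ squares, and it generates $\Sd$.

Transpositions will be regarded as edges of graphs with vertex set
$I_d$. Multiple edges are allowed, and two parallel edges form a
cycle. Recall that the edges of a graph generate the product of the
symmetric groups of its connected components.

A word $x_{(a_1,b_1)}\cdots x_{(a_l,b_l)}$ is called {\it ascending}
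if $a_i<b_i$ for all $i$ and $b_1<\dots<b_l$. Its edges form a forest,
because the largest vertex of a cycle would occur twice among the
$b_i$. An ascending word is determined by its product $\pi$. Indeed,
if $l>0$, then $b_l$ is the largest point moved by $\pi$ and $a_l$ is
its image, so we can remove the last letter and repeat.

\subsection{Products of transpositions}
The proof of the first lemma is the classical elimination of one sheet
at a time. Its conclusion corresponds to the first part of
\cite[Theorem 2.1]{Ku}.

\begin{lem}\label{sort}
Every $w\in S_{T_d}$ is the product of an ascending word and some
squares.
\end{lem}

\begin{proof}
We use induction on $d$, starting from the trivial case $d=1$. Write
$w$ as a word $v$ times some squares, so that the number $p$ of
letters of $v$ which move the point $d$ is as small as possible. If
$t$ fixes $d$, then $x_{(a,d)}\cdot x_t=x_t\cdot x_{(a',d)}$ for some
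$a'$. So we may assume that
$$v=v'\cdot x_{(a_1,d)}\cdots x_{(a_p,d)},\qquad v'\in S_{T_{d-1}}.$$
If $p\geq2$, then $x_{(a_1,d)}\cdot x_{(a_2,d)}$ either is a square or
equals $x_{(a_2,d)}\cdot x_{(a_1,a_2)}$. Both cases contradict the
minimality of $p$. Hence $p\leq1$, and it remains to apply the
inductive assumption to $v'$.
\end{proof}

It follows that each $\pi\in\Sd$ is the product of exactly one
ascending word. Denote this word by $r(\pi)$ and its length by
$l(\pi)$; clearly $l(\pi)\leq d-1$. By Lemma \ref{sort}, every
shortest factorization of $\pi$ into transpositions equals $r(\pi)$ in
$S_{T_d}$. So $l(\pi)$ is the transposition length of $\pi$, and
$r(\pi)$ is the element denoted by $r(x_\pi)$ in \cite{Ku}.

\begin{lem}\label{exch}
Let $u\in\Sigma_d$, let $F$ be a forest on $I_d$ with $l$ edges, all
belonging to $G_u$, and let $n\geq d-1-l$. Then all elements of the
form
$$s=u\cdot x_{t_1}^2\cdots x_{t_n}^2,\qquad t_i\in T_d,$$
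which generate $\Sd$ are equal to each other.
\end{lem}

\begin{proof}
If $F$ is connected, then $G_u=\Sd$, and by Lemma \ref{central} every
square can be replaced by $x_{(1,2)}^2$. This covers the case $n=0$,
and we proceed by induction on $n$.

Let $F$ be disconnected, and fix an edge $e$ joining two of its
components. Given $s$, let $H_i$ be the group generated by $G_u$ and
all $t_j$ with $j\neq i$. We claim that, for some $i$, an element of
$H_i$ conjugates $t_i$ to $e$. Consider the graph $\Gamma$ obtained by
adding the edges $t_1,\dots,t_n$ to $F$.

If $\Gamma$ has a cycle, then this cycle contains some $t_i$, since
$F$ is a forest. The other edges of the cycle join the endpoints of
$t_i$, so $t_i\in H_i$. Hence $H_i=G_s=\Sd$, and the claim holds.

If $\Gamma$ has no cycles, then it is a spanning tree, since it has at
least $d-1$ edges. The path in $\Gamma$ between the endpoints of $e$
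does not lie in $F$, so it contains some $t_i$. Removing $t_i$ splits
$\Gamma$ into two components, and both $t_i$ and $e$ join one
component to the other. The group $H_i$ contains the symmetric groups
of both components, and the claim holds again.

By Lemma \ref{central} we can now replace $x_{t_i}^2$ by $x_e^2$. Thus
every $s$ is the product of $u\cdot x_e^2$ and $n-1$ squares. The
inductive assumption, applied to $u\cdot x_e^2$ and the forest
$F\cup\{e\}$, completes the proof.
\end{proof}

\begin{prop}\label{tail}
Let $s=u\cdot w$ generate $\Sd$, where $u\in\Sigma_d$ and $w\in
S_{T_d}$ has length $k\geq2(d-1)$. Put $\pi=\alpha(w)$ and
$n=\frac12(k-l(\pi))$. Then
$$s=u\cdot r(\pi)\cdot q$$
for every product $q$ of $n$ squares such that $r(\pi)\cdot q$
generates $\Sd$. Such a $q$ exists, and one of its squares can be
prescribed arbitrarily.
\end{prop}

\begin{proof}
Let $F$ be the forest of $r(\pi)$ and let $l=l(\pi)$. By Lemma
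\ref{sort}, $w$ is the product of $r(\pi)$ and $n$ squares. Since
$n\geq d-1-\frac l2\geq d-1-l$, the first assertion is Lemma
\ref{exch} applied to $u\cdot r(\pi)$ and $F$.

For the second, let $t\in T_d$. Complete $F$ to a spanning tree by
$d-1-l$ edges and put their squares in $q$. If $l=0$, the tree can be
chosen to contain $t$. If $l>0$, then $n>d-1-l$, so at least one
square is still to be chosen. In both cases take all remaining squares
to be $x_t^2$.
\end{proof}

\subsection{The stabilization theorem}
The last assertion of the following theorem is \cite[Theorem 2.3]{Ku},
where $\sigma_{i,0}$ is a canonical representative of the class of
$\sigma_i$.

\begin{thm}\label{stab}
Let $s=x_{\sigma_1}\cdots x_{\sigma_m}\cdot w$ generate $\Sd$, where
$w\in S_{T_d}$ has length $k\geq2(d-1)$. For each $i$ let
$\sigma_{i,0}$ be any conjugate of $\sigma_i$, and put
$$\sigma=(\sigma_{1,0}\cdots\sigma_{m,0})^{-1}\alpha(s),\qquad
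n=\tfrac12(k-l(\sigma)).$$
Then there are products $q$ of $n$ squares such that $r(\sigma)\cdot
q$ generates $\Sd$, and for each of them
$$s=x_{\sigma_{1,0}}\cdots x_{\sigma_{m,0}}\cdot r(\sigma)\cdot q.$$
If $k\geq3(d-1)$, one can take $q=h_{d,g}$ with $g=n-d+1$.
\end{thm}

\begin{proof}
Fix $i$ and $t\in T_d$, and put $v=x_{\sigma_{i+1}}\cdots
x_{\sigma_m}$ and $t'=t^{\alpha(v)}$. By Proposition \ref{tail} and
the centrality of squares, we may assume that $w$ begins with
$x_{t'}$, without changing $s$, $k$, or any $\sigma_j$. By
(\ref{pass}),
$$x_{\sigma_i}\cdot v\cdot x_{t'}=x_{\sigma_i}\cdot x_t\cdot v
=x_t\cdot x_{\sigma_i^t}\cdot v=x_{\sigma_i^t}\cdot v\cdot x_{t''}$$
for some $t''\in T_d$. So $s$ has another expression as in the
hypothesis, with the same $k$, in which $\sigma_i$ is replaced by
$\sigma_i^t$ and the other $\sigma_j$ are unchanged.

Transpositions generate $\Sd$, so finitely many such steps give
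$s=x_{\sigma_{1,0}}\cdots x_{\sigma_{m,0}}\cdot w_0$ with $w_0\in
S_{T_d}$ of length $k$. Necessarily $\alpha(w_0)=\sigma$, and
Proposition \ref{tail} gives the required form. If $k\geq3(d-1)$, then
$n\geq d-1$, so $h_{d,n-d+1}$ is defined and is an admissible $q$.
\end{proof}

\begin{cor}\label{unique}
An element of $\Sigma_d$ which generates $\Sd$ and has at least
$2(d-1)$ transpositions among its factors is determined by its type
and its product. In particular, $h_{d,0}\cdot s_1=h_{d,0}\cdot s_2$
whenever $s_1,s_2\in\Sigma_d$ have the same type and the same product.
\end{cor}

\begin{proof}
A Hurwitz move interchanges the conjugacy classes of two adjacent
letters. So two elements of the same type can be written with their
classes in the same order and the transpositions last. Apply Theorem
\ref{stab} to both, with the same $\sigma_{i,0}$ and the same $q$.
\end{proof}

\begin{rem}
Let $s\in S_{T_d}$ generate $\Sd$ and have product $\one$. By Lemma
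\ref{sort} it is a product of squares. There are at least $d-1$ of
them, because their graph is connected. Lemma \ref{exch}, with $u$
empty and $l=0$, gives $s=h_{d,g}$ for some $g$. This is the Clebsch
-- Hurwitz Theorem.
\end{rem}

\section{Hurwitz spaces}

\subsection{Marked coverings}
We recall the classical description of Hurwitz spaces (\cite{H},
\cite[Section 1]{F}) in the notation of \cite{Ku}. A degree $d$
covering of a disc $D$, not necessarily connected, is {\it marked} if
its sheets over a fixed boundary point are numbered. The marked
coverings with $b$ branch points form a complex manifold
$\HUR^m_{d,b}(D)$, which is an unramified covering of the space of
$b$-element subsets of the interior of $D$. Its fibre is the set of
sequences of $b$ non-trivial permutations, on which the standard
generators of the braid group act by the moves (\ref{move}).

Hence the irreducible components of $\HUR^m_{d,b}(D)$ correspond to
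the elements $s\in\Sigma_d$ of length $b$. Here $G_s$ is the Galois
group of the coverings and $\alpha(s)$ is their monodromy along
$\partial D$. Likewise, the components of the space of coverings of
$\mathbb P^1$ which are unramified and marked over $\infty$ correspond
to the elements with $\alpha(s)=\one$, and so they form a semigroup.
Theorem \ref{pres} for $G=\Sd$ gives the following.

\begin{thm}
The semigroup of irreducible components of the Hurwitz space of marked
degree $d$ coverings of $\mathbb P^1$ is finitely presented.
Generators with at most $d!$ branch points and relations with at most
$2\cdot d!$ branch points suffice.
\end{thm}

\subsection{Coverings with Galois group $\Sd$}
For a type $\tau$, let $\HUR^{m,\Sd}_{d,\tau}(D)$ be the space of
marked degree $d$ coverings of $D$ of type $\tau$ with Galois group
$\Sd$. Let $\HUR^{\Sd}_{d,\tau}(\mathbb P^1)$ be the corresponding
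space of non-marked coverings of $\mathbb P^1$.

\begin{thm}
Let $\tau$ contain at least $2(d-1)$ transpositions. Then an
irreducible component of $\HUR^{m,\Sd}_{d,\tau}(D)$ is determined by
the monodromy along $\partial D$, and the space
$\HUR^{\Sd}_{d,\tau}(\mathbb P^1)$ is irreducible if it is non-empty.
\end{thm}

\begin{proof}
The first assertion restates Corollary \ref{unique}. By the same
corollary with product $\one$, the marked coverings of $\mathbb P^1$
of type $\tau$ with Galois group $\Sd$ form at most one component.
Forgetting the marking maps it onto the dense open subset of
$\HUR^{\Sd}_{d,\tau}(\mathbb P^1)$ where $\infty$ is not a branch
point. So this manifold is connected, hence irreducible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Cl} A. Clebsch: {\it Zur Theorie der Riemann'schen
Fl\"ache.} Math. Ann. 6 (1873), 216--230.

\bibitem{H} A. Hurwitz: {\it Ueber Riemann'sche Fl\"achen mit
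gegebenen Verzweigungspunkten.} Math. Ann. 39 (1891), 1--61.

\bibitem{W} B. Wajnryb: {\it Orbits of Hurwitz action for coverings of
a sphere with two special fibers.} Indag. Math. (N.S.) 7 (1996),
549--558.

\bibitem{Ka} V. Kanev: {\it Irreducibility of Hurwitz spaces.}
arXiv:math/0509154.

\bibitem{K-K} Vik.S. Kulikov, V.M. Kharlamov: {\it Covering
semigroups.} arXiv:1205.4892.

\bibitem{Ku} Vik.S. Kulikov: {\it Factorization semigroups and
irreducible components of Hurwitz space.} arXiv:1003.2953.

\bibitem{R} L. R\'edei: {\it The theory of finitely generated
commutative semigroups.} Pergamon Press, 1965.

\bibitem{S} B. Seguin: {\it The geometry of rings of components of
Hurwitz spaces.} arXiv:2210.12793.

\bibitem{F-V} M. Fried, H. V\"olklein: {\it The inverse Galois problem
and rational points on moduli spaces.} Math. Ann. 290 (1991),
771--800.

\bibitem{De} H. Derksen: {\it Degree bounds for syzygies of
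invariants.} arXiv:math/0205174.

\bibitem{Do} M. Domokos: {\it On syzygies for rings of invariants of
abelian groups.} arXiv:1811.06413.

\bibitem{F} W. Fulton: {\it Hurwitz schemes and irreducibility of
moduli of algebraic curves.} Ann. of Math. 90 (1969), 542--575.

\end{thebibliography}

\end{document}
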